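\documentclass[11pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem*{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem{ntheorem}{Theorem}
\newtheorem{nproposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\B}{\widetilde{\mathcal B}}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}
\title{Subdominant matroid ultrametrics with heights,\\ and nearest tree metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ardila's blue and red rules, applied in any order, turn a weight function on a matroid $M$ into its subdominant $M$-ultrametric, and so solve the $\ell_\infty$ nearest point problem for the Bergman fan. We extend this theorem to weights that have been shifted by sums of unknown heights. A third rule adjusts the heights, and the three rules together converge, in any order, to a canonical pair or show that the data are infeasible. We bound the error of this pair. When each weight involves two heights, no polynomial time algorithm has a better bound for all matroids unless $\mathrm{P}=\mathrm{NP}$.

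For the complete graph, the heights remove the assumption that the phylogenetic tree is equidistant. For every $\delta>0$ we approximate the $\ell_\infty$-nearest tree metric on $n$ leaves within a factor $2+\delta$ in polynomial time, and within $3/2+\delta$ in time $n^{O(\log n)}$. Every factor below $5/4$ is NP-hard to achieve. The previous bounds, due to Agarwala, Bafna, Farach, Paterson and Thorup, were $3$ and $9/8$.
\end{abstract}

\section{Introduction}

Let $M$ be a matroid on $E$, and let $\B(M)\subseteq\R^E$ be its Bergman fan, whose points are called $M$-ultrametrics. Ardila \cite{Ardila} showed that two local rules compute the largest $M$-ultrametric below a given vector $\w$, and that a translate of it is $\ell_\infty$-nearest to $\w$. For the complete graph this recovers the optimal fitting of distances by an \emph{equidistant} tree \cite{Chepoi,Farach}. In a general tree the leaves lie at different heights, and the distance from $i$ to $j$ is $x_{ij}+h_i+h_j$, where $x$ is an ultrametric. This leads to our problem: approximate $\w$ by an $M$-ultrametric plus sums of heights, when the heights are not known.

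In Section \ref{section:heights} we state the problem for an arbitrary matroid and relax it. In Section \ref{section:subdominant} we show that the relaxed problem, when feasible, has a \emph{subdominant pair}, with the largest ultrametric and the smallest heights. Our main result, Theorem \ref{main}, says that the blue rule, the red rule and a new green rule compute this pair in any order. Ardila's theorem corresponds to heights fixed at zero. Later work extended his rules to valuated matroids \cite{Joswig,Corel} and described the set of all nearest $M$-ultrametrics \cite{Bernstein,Yu}. There the target is always tropically convex. Ours in general is not, and even membership in it is NP-hard to decide.

In Section \ref{section:projection} we deduce an approximate nearest point algorithm. We prove that its error term is best possible when every element carries two heights.

In Section \ref{section:trees} we turn to fitting a dissimilarity map by an arbitrary tree metric in the $\ell_\infty$-norm. Agarwala, Bafna, Farach, Paterson and Thorup \cite{Agarwala} gave a $3$-approximation, which fixes the heights in advance and then fits an ultrametric. They also proved that factors below $9/8$ are NP-hard. To our knowledge neither constant has been improved; see \cite{CohenAddad} for the history, and \cite[Section 1.3]{Charikar}, which lists $3$ as the best known factor. By letting the green rule choose the heights, we obtain the factor $2+\delta$ with $O(n^3/\delta^2)$ operations.

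In Section \ref{section:root} we use a zero-sum game to find a better root from which to measure heights. This lowers the factor to $3/2+\delta$, at the price of quasi-polynomial time. In Section \ref{section:lower} we raise the hardness bound to $5/4$. We do not determine the exact threshold.

We use the terminology of \cite{Oxley} for matroids and of \cite{Semple} for trees. Inequalities between vectors are componentwise, a scalar added to a vector is added to every component, and $\|\cdot\|$ is the $\ell_\infty$-norm.

\section{Matroid ultrametrics with heights}\label{section:heights}

Let $M$ be a loopless matroid on $E$. A vector $x\in\R^E$ is an \emph{$M$-ultrametric} if its maximum on each circuit is attained at least twice. These vectors form the \emph{Bergman fan} $\B(M)$. For the graphical matroid $M(K_n)$ it is enough to check triangles, so one gets the usual ultrametrics, with negative values allowed \cite{Klivans}. We build on the following result.

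\begin{theorem}[{\cite[Theorem 1]{Ardila}}]
For each $x\in\R^E$ there is a largest $M$-ultrametric $x^M\leq x$. For each $e\in E$,
\begin{equation}\label{bluered}
x^M_e=\max_{C^*\ni e}\ \min_{g\in C^*}x_g
=\min\Bigl(x_e,\ \min_{C\ni e}\ \max_{g\in C-e}x_g\Bigr),
\end{equation}
where $C^*$ ranges over cocircuits and $C$ over circuits. Updating each coordinate once by either formula, in any order, turns $x$ into $x^M$.
\end{theorem}

The map $x\mapsto x^M$ is order preserving and commutes with adding constants. Hence it is continuous. Its set of fixed points is $\B(M)$.

Now let $V$ be a finite set, and give each $e\in E$ a nonempty set of \emph{ends} $\partial e\subseteq V$. No compatibility with $M$ is required. For a vector of \emph{heights} $h\in\R^V$, write $h(S)=\sum_{v\in S}h_v$, and define $\partial h\in\R^E$ by $(\partial h)_e=h(\partial e)$. We are given bounds $\lambda,\w\in\R^E$ for the weights and bounds $a\leq b$ in $\R^V$ for the heights. The \emph{width} is
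\[
W=\max_{v\in V}\,(b_v-a_v).
\]

\begin{definition}
Let $x\in\B(M)$ and $a\leq h\leq b$ satisfy $x+\partial h\leq\w$. The pair $(x,h)$ is a \emph{solution} if $x+\partial h\geq\lambda$. It is a \emph{relaxed solution} if
\begin{equation}\label{relaxed}
x_e+h_v+b(\partial e-v)\geq\lambda_e\qquad\text{for all $e\in E$ and $v\in\partial e$.}
\end{equation}
\end{definition}

\begin{nproposition}\label{loss}
Every solution is a relaxed solution. Every relaxed solution satisfies
\begin{equation}\label{error}
\lambda_e-(|\partial e|-1)W\ \leq\ x_e+h(\partial e)\ \leq\ \w_e\qquad\text{for all }e\in E.
\end{equation}
\end{nproposition}

\begin{proof}
The left side of (\ref{relaxed}) exceeds $x_e+h(\partial e)$ by $\sum_{u\in\partial e-v}(b_u-h_u)$, which lies between $0$ and $(|\partial e|-1)W$.
\end{proof}

As a running example take $M(K_4)$, with $V=\{1,2,3,4\}$ and the usual ends. Let $a=0$, $b=1$ and $\lambda=\w$, where
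\[
\w_{12}=4,\qquad \w_{14}=\w_{23}=3,\qquad \w_{13}=\w_{24}=\w_{34}=2.
\]
This is the distance function of a tree. It is not an ultrametric, since the triangle $123$ has a unique heaviest edge.

\section{Subdominant pairs}\label{section:subdominant}

Each inequality (\ref{relaxed}) involves only one unknown height. This is what allows a subdominant to exist.

\begin{nproposition}\label{pair}
If there is a relaxed solution, then there is a unique one, $(x^\circ,h^\circ)$, such that $x^\circ\geq x$ and $h^\circ\leq h$ for every relaxed solution $(x,h)$. We call it the \emph{subdominant pair}.
\end{nproposition}

\begin{proof}
Let $x^\circ=\sup x$ and $h^\circ=\inf h$ over all relaxed solutions. These are finite, and $a\leq h^\circ\leq b$. For each relaxed solution $(x,h)$ we have
\[
x=x^M\leq (x^\circ)^M,\qquad x+\partial h^\circ\leq\w,\qquad x^\circ_e+h_v+b(\partial e-v)\geq\lambda_e .
\]
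Take the supremum in the first two inequalities and the infimum in the third. The first gives $x^\circ\in\B(M)$, and the others give the remaining conditions. Uniqueness is clear.
\end{proof}

To find this pair we start from $(x,h)=(\w-\partial a,\,a)$, and we lower weights and raise heights only when forced to. The first two rules below are those of \cite{Ardila}.

\begin{flushleft}
\begin{tabular}{p{4.6in}}
{\bf Blue Rule at $e$:} Replace $x_e$ by the cocircuit expression in (\ref{bluered}).

\medskip

{\bf Red Rule at $e$:} Replace $x_e$ by the circuit expression in (\ref{bluered}).

\medskip

{\bf Green Rule at $(e,v)$, for $v\in\partial e$:} Replace $h_v$ by the larger of $h_v$ and $\lambda_e-x_e-b(\partial e-v)$. Then replace $x$ by $\min(x,\w-\partial h)$.
\end{tabular}
\end{flushleft}

A green step may create new work for the blue and red rules, and conversely, so one pass need not suffice. A \emph{run} is an infinite sequence of steps in which every $e$ receives the blue or red rule infinitely often, and every $(e,v)$ receives the green rule infinitely often. The order is otherwise arbitrary. The run \emph{fails} if $h_v>b_v$ for some $v$ at some step.

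\begin{ntheorem}\label{main}
For any loopless matroid $M$, any choice of ends, and any bounds $\lambda,\w,a,b$, exactly one of the following holds.
\begin{enumerate}
\item There is a relaxed solution. No run fails, and every run converges to the subdominant pair. This pair satisfies (\ref{error}), and $x^\circ=(\w-\partial h^\circ)^M$.
\item There is no relaxed solution, and hence no solution. Every run fails.
\end{enumerate}
If the bounds are integral, one can reach the subdominant pair or failure with at most $|V|W+1$ passes of the blue or red rule, each followed by at most one green step.
\end{ntheorem}

If $a=b=0$ and all $\lambda_e$ equal $\min_g\w_g$, the green rule does nothing and $x^\circ=\w^M$. This is the situation of \cite{Ardila}. If every element has one end, the theorem solves the original problem with no loss.

In our example, the red rule first lowers $x_{12}$, $x_{14}$ and $x_{23}$ to $2$, so that $x=\w^M$ is constant. The green rule at $(12,1)$ raises $h_1$ to $4-2-1=1$, which lowers $x_{13}$ to $1$. The green rule at $(12,2)$ does the same for $h_2$ and $x_{24}$. Now $x$ is an ultrametric with clusters $\{1,3\}$ and $\{2,4\}$, and $x+\partial h=\w$. The rules have recovered the tree, of which $\w^M$ kept no trace.

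The proof follows the usual pattern for iterating monotone rules; compare \cite{Apt}.

\begin{proof}[Proof of Theorem \ref{main}]
Along a run $x$ never increases, $h$ never decreases, and $x\leq\w-\partial h$ after every step.

\medskip
\noindent 1. \emph{If $(x',h')$ is a relaxed solution, then $x'\leq x$ and $h\leq h'$ at all times.}

Initially $h=a\leq h'$ and $x'\leq\w-\partial h'\leq\w-\partial a=x$. A blue or red step replaces $x_e$ by $x^M_e\geq (x')^M_e=x'_e$. In a green step,
\[
\lambda_e-x_e-b(\partial e-v)\leq\lambda_e-x'_e-b(\partial e-v)\leq h'_v,
\]
so $h\leq h'$ persists. Then $\w-\partial h\geq\w-\partial h'\geq x'$, so $x'\leq x$ persists too.

\medskip
\noindent 2. \emph{A run that does not fail converges to a relaxed solution.}

As long as $h\leq b$, every step preserves the inequality $x\geq(\w-\partial b)^M$. So $x$ and $h$ are monotone and bounded, and they converge. Each rule is a continuous map of $\R^E\times\R^V$, so a rule that is applied infinitely often fixes the limit. The blue and red rules then show that the limit has $x\in\B(M)$, and the green rules give (\ref{relaxed}). The conditions $a\leq h\leq b$ and $x+\partial h\leq\w$ pass to the limit.

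\medskip
\noindent 3. \emph{The two cases.}

If there is no relaxed solution, every run fails by step 2. Otherwise step 1 gives $x\geq x^\circ$ and $h\leq h^\circ\leq b$ at all times. So no run fails, and the limit is $(x^\circ,h^\circ)$ by step 2 and Proposition \ref{pair}. The vector $(\w-\partial h^\circ)^M$ is at least $x^\circ$. It therefore forms a relaxed solution with $h^\circ$, and so equals $x^\circ$.

\medskip
\noindent 4. \emph{Integral bounds.}

The rules preserve integrality. In each round, replace $x$ by $x^M$ using one pass. If (\ref{relaxed}) holds, we have a relaxed solution, which is the subdominant pair by step 1. Otherwise apply the green rule to a violated inequality. This raises $h(V)$ by at least $1$, which can happen at most $|V|W$ times without failure.
\end{proof}

The proof of the dichotomy uses only that $\B(M)$ is invariant under adding constants and has a largest point below each vector. It therefore applies also to the tropical linear space of a loopless valuated matroid, with the rules of \cite{Joswig}.

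\section{Approximate projection}\label{section:projection}

Real bounds are handled by rounding.

\begin{nproposition}\label{rounding}
Let $\eta>0$. With at most $|V|(W/\eta+2)+1$ rounds as in Theorem \ref{main}, one either certifies that there is no solution, or finds $x\in\B(M)$ and $h\in\R^V$ such that, for all $e$,
\[
\lambda_e-\eta-(|\partial e|-1)(W+2\eta)\ \leq\ x_e+h(\partial e)\ \leq\ \w_e+\eta .
\]
\end{nproposition}

\begin{proof}
Round $\lambda$ and $a$ down, and $\w$ and $b$ up, to multiples of $\eta$. Solutions remain solutions, and the width is at most $W+2\eta$. Apply Theorem \ref{main} in units of $\eta$.
\end{proof}

Suppose that every element has at most $k$ ends, and that $y\in\R^E$ is within distance $\eps$ of the set
\[
\{x+\partial h\ :\ x\in\B(M),\ a\leq h\leq b\}.
\]
Apply Proposition \ref{rounding} with $\lambda=y-\eps$ and $\w=y+\eps$, and add $(k-1)(W/2+\eta)$ to $x$. We get $x\in\B(M)$ and $h\in\R^V$ with
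\begin{equation}\label{projection}
\|y-x-\partial h\|\ \leq\ \eps+\tfrac{k-1}{2}\,W+k\eta .
\end{equation}
By comparison, fixing the heights and projecting once onto $\B(M)$ guarantees $\eps+\frac k2W$. For $k=2$ the green rule halves the term in $W$. The next result shows that no polynomial time algorithm can reduce its coefficient further unless $\mathrm P=\mathrm{NP}$.

\begin{nproposition}\label{sharp}
Let $M$ be a direct sum of four-element circuits, let each element have two ends, and let $y\in\{0,1\}^E$. It is NP-hard to distinguish the following cases.
\begin{enumerate}
\item[(i)] $y=x+\partial h$ for some $x\in\B(M)$ and $0\leq h\leq1$.
\item[(ii)] $\|y-x-\partial h\|\geq1/2$ for all $x\in\B(M)$ and $h\in\R^V$.
\end{enumerate}
\end{nproposition}

\begin{proof}
Given a 3-SAT formula, let $V$ contain two copies $p,p'$ of each literal $p$. Call the sets $\{p,\bar p\}$ and $\{p',\bar p'\}$ \emph{opposite pairs}. For each clause $p_1\vee p_2\vee p_3$ and each opposite pair $\pi$, create a circuit $\{e_0,e_1,e_2,e_3\}$. Put $\partial e_0=\pi$ and $y_{e_0}=1$, and for $i=1,2,3$ put $\partial e_i=\{p_i,p_i'\}$ and $y_{e_i}=0$.

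Given a satisfying assignment, let $h$ be $0$ on the copies of true literals and $1$ elsewhere. On each circuit $y-\partial h$ is nonpositive, and it vanishes at $e_0$ and at some other element. So (i) holds.

Conversely, suppose that $\|y-x-\partial h\|<1/2$ with $x\in\B(M)$. Let $\pi$ be an opposite pair minimizing $h(\pi)$. In the circuit of $\pi$ and any clause, some $i\geq1$ has $x_{e_i}\geq x_{e_0}$. Therefore
\[
h_{p_i}+h_{p_i'}<\tfrac12-x_{e_0}<h(\pi).
\]
Declare $p$ true when $h_p+h_{p'}<h(\pi)$. Then every clause has a true literal. Since $h_p+h_{\bar p}+h_{p'}+h_{\bar p'}\geq2h(\pi)$, the literals $p$ and $\bar p$ are never both true. So the formula is satisfiable.
\end{proof}

\section{Phylogenetic trees}\label{section:trees}

Let $n\geq3$. A \emph{dissimilarity map} is a real symmetric $n\times n$ matrix $D$ with zero diagonal. It is a \emph{tree metric} if it records the distances between the leaves $1,\ldots,n$ of a tree with nonnegative edge lengths. Write
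\[
\opt(D)=\min\{\|D-T\|\ :\ T\text{ is a tree metric}\}.
\]

\begin{ntheorem}\label{trees}
Given a dissimilarity map $D$ and $0<\delta\leq1$, one can deterministically find a tree metric $T$ with
\begin{enumerate}
\item[(i)] $\|D-T\|\leq(2+\delta)\,\opt(D)$, using $O(n^3/\delta^2)$ arithmetic operations;
\item[(ii)] $\|D-T\|\leq(\frac32+\delta)\,\opt(D)$, using $(n/\delta)^{O(\delta^{-2}\log n)}$ arithmetic operations.
\end{enumerate}
\end{ntheorem}

We regard the edges of a tree as segments. For a point $o$ of the tree, the \emph{height vector} $f=f(o)$ lists the distances from $o$ to the leaves. The following lemma is a form of the classical Farris transform \cite[Ch.~7]{Semple}, which also underlies \cite{Agarwala}.

\begin{lemma}
\begin{enumerate}
\item[(i)] If $f$ is a height vector of a tree metric $T$, then $x_{ij}=T_{ij}-f_i-f_j$ defines an $M(K_n)$-ultrametric, and $|f_i-f_j|\leq T_{ij}$.
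\item[(ii)] If $x$ is an $M(K_n)$-ultrametric and $h\in\R^n$, then
\[
T(x,h)_{ij}=\max\bigl(x_{ij}+h_i+h_j,\ |h_i-h_j|\bigr)\qquad(i\neq j)
\]
defines a tree metric.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The number $-x_{ij}/2$ is the length of the common part of the paths from $o$ to $i$ and to $j$. For any three leaves, the two smallest of these lengths agree. The second claim is the triangle inequality.

(ii) Put $g_{ij}=\min(-x_{ij}/2,h_i,h_j)$ and $g_{ii}=h_i$. Then $g_{ij}\geq\min(g_{ik},g_{kj})$ for all $i,j,k$. So we may take $n$ rays $(-\infty,h_i]$ and consistently glue the $i$th to the $j$th along $(-\infty,g_{ij}]$. The result is a tree in which the tips of the rays are at distances $h_i+h_j-2g_{ij}=T(x,h)_{ij}$. Attach the leaves to the tips by edges of length zero, and keep the subtree they span.
\end{proof}

The term $|h_i-h_j|$ is needed to keep edge lengths nonnegative. To control it, we apply Theorem \ref{main} to a matroid larger than $M(K_n)$.

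\begin{nproposition}\label{window}
There is an algorithm which, given $D$, $a\in\R^n$ and $\eps,W,\eta>0$, stops after $O(n^3(1+W/\eta))$ operations and has the following property. If some tree metric $T^*$ with $\|D-T^*\|\leq\eps$ has a height vector $f$ with $a\leq f\leq a+W$, then it returns a tree metric $T$ with
\[
\|D-T\|\leq\eps+W/2+2\eta .
\]
\end{nproposition}

\begin{proof}
Let $M$ be the direct sum of $M(K_n)$ and one two-element circuit for each pair $\{i,j\}$. Let $V=[n]$ and $b=a+W$. The edge $ij$ has ends $\{i,j\}$ and bounds $D_{ij}-\eps$ and $D_{ij}+\eps$. The two elements of the circuit for $\{i,j\}$ have ends $\{i\}$ and $\{j\}$ respectively, and both have bounds $0$ and $D_{ij}+\eps$.

By the Lemma there is a solution: take $h=f$, give the edge $ij$ the weight $T^*_{ij}-f_i-f_j$, and give both elements of its two-element circuit the weight $-\min(f_i,f_j)$. So Proposition \ref{rounding} returns a pair $(x,h)$. Let $x'$ be the restriction of $x+W/2+\eta$ to $K_n$. Then
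\[
|x'_{ij}+h_i+h_j-D_{ij}|\leq\eps+W/2+2\eta .
\]
On the circuit for $\{i,j\}$ the vector $x$ has a constant value $c$, and both $c+h_i$ and $c+h_j$ lie in $[-\eta,\,D_{ij}+\eps+\eta]$. Hence $|h_i-h_j|\leq D_{ij}+\eps+2\eta$, and $T=T(x',h)$ is as required.

There are $O(n(1+W/\eta))$ rounds. Each takes $O(n^2)$ operations, because the subdominant on $K_n$ can be read off a minimum spanning tree \cite[Section 3]{Ardila}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}(i)]
Let $T^*$ be optimal, let $f$ be its height vector from leaf $1$, and put $h_i=D_{1i}$. Then $\|h-f\|\leq\opt$, where $\opt=\opt(D)$.

We first estimate $\opt$, in the manner of \cite{Agarwala}. Let $x=(D-\partial h)^{M(K_n)}$. The ultrametric $T^*-\partial f-3\,\opt$ lies below $D-\partial h$, and hence below $x$. So $D-6\,\opt\leq x+\partial h\leq D$. Also $|h_i-h_j|\leq D_{ij}+3\,\opt$. Therefore $\sigma=\|D-T(x,h)\|$ satisfies $\opt\leq\sigma\leq6\,\opt$. If $\sigma=0$ we are done. Otherwise, one of the first $O(1/\delta)$ numbers $\eps=(1+\delta)^t\sigma/6$, for $t=0,1,\ldots$, satisfies
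\[
\opt\leq\eps\leq(1+\delta)\,\opt .
\]

For each of these numbers apply Proposition \ref{window} with $a=h-\eps$, $W=2\eps$ and $\eta=\delta\eps$, and keep the best tree found. Its error is at most $(2+2\delta)(1+\delta)\,\opt$. Dividing $\delta$ by a constant gives the claim.
\end{proof}

\section{Choosing the root}\label{section:root}

Heights measured from a leaf are known up to width $2\eps$. We now show that, from a suitable point of the tree, a few columns of $D$ determine them up to width about $\eps$.

Fix $\eps>0$ and a tree metric $T$ with $\|D-T\|\leq\eps$. Using edges of length zero, we may assume that all internal vertices have degree three. For a point $o$ with height vector $f$, define a symmetric matrix $P=P(o)$ by
\[
P_{ij}=\max(D_{ij}-f_i-f_j,\ -\eps)\qquad(i,j\in[n]).
\]
Its entries lie in $[-\eps,\eps]$, because $T_{ij}\leq f_i+f_j$. If $o$ is on the path from $i$ to $j$, then $P_{ij}=D_{ij}-f_i-f_j=D_{ij}-T_{ij}$.

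For nonempty $A\subseteq[n]$, let $\Delta(A)$ be the set of probability vectors supported on $A$. By the minimax theorem and the symmetry of $P$, we may define
\[
\varphi_A(o)=\max_{\mu\in\Delta([n])}\ \min_{i\in A}\ (P\mu)_i=\min_{\mu\in\Delta(A)}\ \max_{i\in[n]}\ (P\mu)_i .
\]
This is a continuous function of $o$.

\begin{definition}
An edge splits the leaves into two \emph{sides} $A$ and $A^c$. If $o$ is a point of that edge, we say that $A$ is \emph{good at $o$} when $\varphi_A(o)\geq0$ or $\varphi_{A^c}(o)\leq0$.
\end{definition}

At each point of an edge at least one side is good: $A$ if $\varphi_A(o)\geq0$, and $A^c$ if $\varphi_A(o)\leq0$.

\begin{nproposition}\label{root}
There is a point $o$, lying on an edge and within distance $\eps$ of one of its endpoints, such that $[n]$ is partitioned into two or three sides of edges containing $o$, all good at $o$.
\end{nproposition}

\begin{proof}
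At an internal vertex $u$, the far sides of the three incident edges partition $[n]$. At a leaf $u$ we use the partition into $\{u\}$ and the far side; here $\{u\}$ is good at $u$, because $P(u)_{uu}=0$. If at some vertex all parts are good, we are done.

Otherwise each vertex $u$ can choose an incident edge whose far side is not good at $u$. The near side of that edge is then good at $u$. A tree has more vertices than edges, so some edge $uv$ is chosen by both of its endpoints. Let $A$ be the side of this edge near $u$. The points of the edge where $A$ is good form a closed set containing $u$, and those where $A^c$ is good form a closed set containing $v$. The two sets cover the edge, so they have a common point $o$.

Finally, $P$ is constant on the part of the edge at distance at least $\eps$ from both endpoints. Indeed, $P_{ij}=D_{ij}-T_{ij}$ for $i,j$ on opposite sides. For $i,j$ on the same side, including $i=j$, we have $f_i+f_j\geq T_{ij}+2\eps$ and so $P_{ij}=-\eps$. If $o$ lies in this part, move it to distance $\eps$ from $u$.
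\end{proof}

Next we replace the optimal strategies by short samples, as in \cite{Althofer,Lipton}. A related combination of minimax and sampling is used in \cite{Bousquet} to separate cliques from stable sets.

\begin{nproposition}\label{list}
Let $0<\delta\leq1$ and $\eta=\delta\eps$. From $D$, $\eps$ and $\delta$ alone one can compute, with $(n/\delta)^{O(\delta^{-2}\log n)}$ operations, a list of vectors with the following property. Every tree metric $T$ with $\|D-T\|\leq\eps$ has a height vector $f$ such that
\[
a\leq f\leq a+\eps+4\eta\qquad\text{for some $a$ in the list.}
\]
\end{nproposition}

\begin{proof}
Take $o$ and the partition from Proposition \ref{root}, and let $f=f(o)$. We build a suitable $a$ from a small amount of information about $T$. The list is obtained by trying all possibilities for that information.

\medskip
\noindent 1. \emph{A rough estimate.}

Choose leaves $p,q$ whose path contains the edge on which $o$ lies in Proposition \ref{root}, and put
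\[
r_i=\max(D_{ip}-f_p,\ D_{iq}-f_q).
\]
The point $o$ is on the path from $i$ to $p$ or on the path from $i$ to $q$. Thus $f_i=\max(T_{ip}-f_p,\,T_{iq}-f_q)$, and $\|r-f\|\leq\eps$.

\medskip
\noindent 2. \emph{Sampling.}

Let $m=\lfloor2\delta^{-2}\ln(2n)\rfloor+1$. For any probability vector $\mu$ there are leaves $j_1,\ldots,j_m$ in its support with
\begin{equation}\label{sample}
\Bigl|\frac1m\sum_{s=1}^mP_{ij_s}-(P\mu)_i\Bigr|\leq\eta\qquad\text{for all }i.
\end{equation}
Indeed, by Hoeffding's inequality, independent samples from $\mu$ violate (\ref{sample}) with probability at most $2n\exp(-m\delta^2/2)<1$.

\medskip
\noindent 3. \emph{For each part $A$ there is a vector $F^A$ with $F^A\leq f+\eta$ everywhere, and $F^A\geq f-\eps-\eta$ on $A$.}

Suppose first that $\varphi_A(o)\geq0$. Take $\mu$ with $P\mu\geq0$ on $A$, sample it as in (\ref{sample}), and put
\[
F^A_i=\frac1m\sum_{s=1}^m\max(D_{ij_s}-f_{j_s},\ r_i)-\eps .
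\]
By step 1, the $s$th maximum lies between $f_i+P_{ij_s}$ and $f_i+\eps$. Both bounds follow.

Otherwise $\varphi_{A^c}(o)\leq0$. Take $\mu\in\Delta(A^c)$ with $P\mu\leq0$ everywhere, sample it, and put
\[
F^A_i=\frac1m\sum_{s=1}^m(D_{ij_s}-f_{j_s}).
\]
The $s$th term is at most $f_i+P_{ij_s}$, which gives the upper bound. If $i\in A$, then $o$ is on the path from $i$ to $j_s$, so the $s$th term is at least $f_i-\eps$.

\medskip
\noindent 4. \emph{The vector $a$.}

The componentwise maximum $F$ of the vectors $F^A$ satisfies $f-\eps-\eta\leq F\leq f+\eta$. Its formula involves $f_j$ for at most $3m+2$ leaves $j$, namely $p$, $q$ and the samples. Round these numbers to the nearest multiples of $\eta$. The resulting vector $\widehat F$ has $\|\widehat F-F\|\leq\eta$, so $a=\widehat F-2\eta$ satisfies $a\leq f\leq a+\eps+4\eta$.

\medskip
\noindent 5. \emph{Counting.}

Some vertex on the path from $p$ to $q$ is within $\eps$ of $o$. It is the median of $p$, $q$ and some leaf $z$, possibly equal to $p$ or $q$. Hence $f_p$ is within $5\eps/2$ of $(D_{pq}+D_{pz}-D_{qz})/2$, and symmetrically for $f_q$. By step 1, every $f_j$ is within $7\eps/2$ of a number computed from $D,p,q,z$. This leaves $O(1/\delta)$ possibilities for each rounded value.

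Thus $a$ is determined by $p,q,z$, the number of parts, one of two formulas for each part, at most $3m$ sampled leaves, and at most $3m+2$ rounded values. There are $(n/\delta)^{O(m)}$ choices in all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}(ii)]
Try the same values of $\eps$ as in part (i). For each of them, and each $a$ in the list of Proposition \ref{list}, apply Proposition \ref{window} with $\eta=\delta\eps$ and $W=\eps+4\eta$. The best tree found has error at most $(\frac32+4\delta)(1+\delta)\,\opt(D)$. Now divide $\delta$ by a constant.
\end{proof}

\section{A lower bound}\label{section:lower}

Proposition \ref{sharp} does not apply to trees, where every pair of leaves carries a measurement. For them we need a different construction. We use the \emph{four-point condition} \cite[Ch.~7]{Semple}: in a tree metric, the maximum of $T_{ij}+T_{kl}$, $T_{ik}+T_{jl}$ and $T_{il}+T_{jk}$ is attained at least twice.

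\begin{ntheorem}\label{lower}
For each fixed $0\leq s<1/2$, it is NP-hard to distinguish dissimilarity maps with $\opt(D)\leq2$ from those with $\opt(D)>2+s$. Hence it is NP-hard to approximate the nearest tree metric within any constant factor less than $5/4$.
\end{ntheorem}

\begin{proof}
We reduce from 3-SAT, by way of an ordering problem.

\medskip
\noindent 1. \emph{Pairs of arcs.}

Take a node for each literal, and three nodes $c_1,c_2,c_3$ for each clause $c=p_1\vee p_2\vee p_3$. For each clause form the three pairs of arcs
\[
\{\,p_k\to\bar p_k,\ \ c_k\to c_{k+1}\,\},\qquad k\in\mathbb Z/3 .
\]
Call the cycles $p\to\bar p\to p$ and $c_1\to c_2\to c_3\to c_1$ \emph{basic}, and let $Q$ be their number.

Suppose the formula is satisfiable. Then there is a labelling $t$ of the nodes by $0,1,2$ such that each pair contains an arc $u\to v$ with $t(u)>t(v)$. To get one, label true literals $1$ and false literals $0$. In each clause choose a true $p_k$, and label $c_{k+1},c_{k+2},c_k$ by $2,1,0$.

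Suppose it is unsatisfiable. Then every selection of one arc from each pair contains a basic cycle. Otherwise each clause would have a selected arc $p_k\to\bar p_k$, and the literals $p_k$ so obtained could all be made true.

\medskip
\noindent 2. \emph{The dissimilarity map.}

Let $N$ be the least integer greater than $Q\,(1+5/(1-2s))$. Write down the list of pairs $N$ times in succession, and call each copy a \emph{block}. Number the entries of the long list by \emph{levels} $1,\ldots,L$. At each level create two \emph{partner} leaves, one for each arc. For a leaf $i$, write $\ell_i$ for its level, $i'$ for its partner, and $u_i\to v_i$ for its arc. Call $(i,j)$ a \emph{link} if $\ell_i<\ell_j$ and $v_{i'}=u_j$. Add two more leaves, $\alpha$ at level $0$ and $\beta$ at level $L+1$. For distinct leaves with $\ell_i\leq\ell_j$, put
\[
D_{ij}=8(\ell_j-\ell_i)+
\begin{cases}
5&\text{if $i$ and $j$ are partners,}\\
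0&\text{if $(i,j)$ is a link,}\\
2&\text{otherwise.}
\end{cases}
\]
For fixed $s$ this construction takes polynomial time.

\medskip
\noindent 3. \emph{If the formula is satisfiable, then $\opt(D)\leq2$.}

Put $H_i=t(u_i)$ and $G_i=2-t(v_{i'})$. Join $\alpha$ to $\beta$ by a path of length $8(L+1)$. Attach each other leaf $i$ at distance $8\ell_i+(H_i-G_i)/2$ from $\alpha$, by an edge of length $(H_i+G_i)/2$. Let $T$ be the resulting tree metric, and write
\begin{equation}\label{tau}
\tau_{ij}=T_{ij}-8|\ell_i-\ell_j| .
\end{equation}
Then $\tau_{\alpha\beta}=0$, $\tau_{\alpha i}=H_i$, $\tau_{i\beta}=G_i$, and
\[
\tau_{ij}=G_i+H_j\quad(\ell_i<\ell_j),\qquad \tau_{ii'}=\max(H_i+G_{i'},\ H_{i'}+G_i).
\]
All these numbers lie in $[0,4]$. On a link the value is $2$. On partners it is at least $3$, because $H_i+G_{i'}=2+t(u_i)-t(v_i)$. So $\|D-T\|\leq2$.

\medskip
\noindent 4. \emph{If the formula is unsatisfiable, then $\opt(D)>2+s$.}

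Suppose that a tree metric $T$ has $\|D-T\|\leq2+s$. Define $\tau$ by (\ref{tau}), and put $H_i=\tau_{\alpha i}$ and $G_i=\tau_{i\beta}-\tau_{\alpha\beta}$. For leaves on different levels, $\tau$ lies in $[-5/2,9/2]$. Moreover $H_i\in[-1/2,9/2]$.

If $1\leq\ell_i<\ell_j\leq L$, then $T_{\alpha i}+T_{j\beta}$ is smaller than both $T_{\alpha j}+T_{i\beta}$ and $T_{\alpha\beta}+T_{ij}$, by at least $16-14$. So the latter two sums are equal, which says that $\tau_{ij}=G_i+H_j$. In particular
\begin{equation}\label{link}
G_i+H_j\leq2+s\qquad\text{for every link }(i,j).
\end{equation}
The four-point condition for $\alpha,\beta,i,i'$ gives
\[
\max(H_i+G_{i'},\ H_{i'}+G_i)\geq\tau_{ii'}\geq3-s .
\]
So at each level we can select a leaf $i$ with
\begin{equation}\label{select}
H_i+G_{i'}\geq3-s .
\end{equation}

By step 1, the arcs selected in each block contain a basic cycle. Assign to each block one such cycle, and selected leaves $i_1,\ldots,i_r$ that carry its arcs in cyclic order. Suppose a later block is assigned the same cycle, with corresponding leaves $j_1,\ldots,j_r$. Then $(i_k',j_{k+1})$ is a link for each $k\in\mathbb Z/r$, so (\ref{link}) and (\ref{select}) give
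\[
H_{j_{k+1}}\leq H_{i_k}-(1-2s).
\]
Thus the average of $H$ over the assigned leaves drops by at least $1-2s$ each time a cycle is reused. These averages lie in an interval of length $5$, so each cycle is assigned to at most $1+5/(1-2s)$ blocks. This contradicts the choice of $N$.
\end{proof}

By Theorem \ref{trees}(ii), the constant $5/4$ cannot be raised above $3/2$ unless every problem in NP can be solved in quasi-polynomial time. We leave open where in this interval the threshold lies, and whether a factor below $2$ can be reached in polynomial time.

\end{document}
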